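# A three-point proof of conditional validity for cross-validation intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberger and Leeb proved that, for a stable learning algorithm, cross-validation residuals consistently estimate the conditional law of the prediction error. The resulting prediction intervals are therefore asymptotically valid given the training data. We give a short, self-contained proof of their asymptotic theorem and of their finite-sample bound with its stated constants. It rests on one fact: each of three i.i.d. continuous random variables is the largest with probability 1/3. The proof also removes all three boundedness assumptions of the original theorem.

## 1. Setting and results

Let $z_i=(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $0\le i\le n$, be i.i.d. with law $P$. The training sample is $T=(z_1,\dots,z_n)$ and the test point is $z_0$. Assume that $y_0$ has a conditional Lebesgue density given $x_0=x$, and let $B(x)\in(0,\infty]$ be its sup norm. We use the convention $\infty\cdot0=0$.

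A measurable learning algorithm $M$ maps ordered samples to predictors, that is, to real functions of $x$. It need not be symmetric. The residual of a predictor $a$ at $z=(x,y)$ is $r_a(z)=y-a(x)$.

Partition $\{1,\dots,n\}$ into $k\ge2$ nonempty folds of arbitrary sizes, and let $K(i)$ be the fold containing $i$. Put

$$
\mu=M(T),\qquad \mu_i=M(T\setminus K(i)),\qquad R=r_\mu(z_0),\qquad u_i=r_{\mu_i}(z_i).
$$

The weights $w_i=1/(k|K(i)|)$ sum to one. Define

$$
\hat F(s)=\sum_i w_i\mathbf 1\{u_i\le s\},\qquad F(s)=\mathbb P(R\le s\mid T),\qquad D=\|\hat F-F\|_\infty .
$$

The stability coefficient of [1, Definition 2.3] is

$$
\eta=\sum_i w_i\eta_i,\qquad \eta_i=\mathbb E\big[1\wedge B(x_0)|\mu(x_0)-\mu_i(x_0)|\big].
$$

Let $q_\alpha=\inf\{s:\hat F(s)\ge\alpha\}$. For $0\le\alpha_1<\alpha_2\le1$, the cross-validation interval is $\mu(x_0)+[q_{\alpha_1},q_{\alpha_2}]$. Its conditional coverage error is

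$$
e(\alpha_1,\alpha_2)=\big|\mathbb P(q_{\alpha_1}\le R\le q_{\alpha_2}\mid T)-(\alpha_2-\alpha_1)\big|.
$$

### Known results

The main theorem of Steinberger and Leeb has a finite-sample form and an asymptotic form.

**Theorem A** ([1, Theorem 2.6]). *For all $\varepsilon,c_1,c_2>0$ and every measurable $g$,*

$$
\begin{aligned}
\mathbb E D\le{}&\mathbb P(|y_0-g(x_0)|\ge c_1)+\mathbb P(|\mu(x_0)-g(x_0)|>c_2)+\mathbb E[1\wedge\varepsilon B(x_0)]\\
&+\sqrt{\Big(\frac{2(c_1+c_2)}{\varepsilon}+2\Big)\Big(\frac1{4(k-1)}+5\eta\Big)}.
\end{aligned}
$$

**Theorem B** ([1, Theorem 2.4]). *Let $p$, $P$, $M$ and the folds depend on $n$, with $k\to\infty$ and $\eta\to0$. Suppose that, for some $\sigma_n>0$ and measurable $g_n$, the three quantities*

$$
\sigma_nB(x_0),\qquad |y_0-g_n(x_0)|/\sigma_n,\qquad |g_n(x_0)-\mu(x_0)|/\sigma_n
$$

*are bounded in probability. Then $\mathbb ED\to0$, and $\mathbb E\,e(\alpha_1,\alpha_2)\to0$ for all $0\le\alpha_1<\alpha_2\le1$.*

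The proof in [1] first extends the second-moment inequality of Bousquet and Elisseeff [5] to $k$ folds and non-symmetric algorithms. That extension, Lemma C.1 there, is the longest part. The proof then establishes continuity and tightness estimates for $F$, truncates and discretizes the real line, and applies a maximal inequality.

Amann, Leeb and Steinberger [2] extend the coverage statement by developing a discrepancy between distribution functions called the Lévy gauge. They obtain uniformity in the levels and, for slightly inflated intervals, dispense with the density. Their main asymptotic theorem still assumes a stochastically bounded prediction error.

Related procedures have also been analyzed. Liang and Barber [3] bound the undercoverage of jackknife+ and full conformal prediction for symmetric algorithms, using stability under the addition of many observations. Lei [4] treats cross-conformal prediction under a bounded-density assumption.

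### What is new

Let $N=1/\sum_iw_i^2$. Then $N\ge k$, and $N=n$ if the folds have equal sizes.

**Theorem 1.** *In the setting above,*

$$
\frac13\,\mathbb ED^3\;\le\;\mathbb E\int(\hat F-F)^2\,dF\;\le\;\frac1{6N}+11\eta .
$$

Theorem 1 implies Theorem A with its exact constants. It also implies Theorem B uniformly in the levels, without the three boundedness assumptions, and with $k\to\infty$ weakened to $N\to\infty$.

The simplification comes from integrating against the random measure $dF$. This reduces the problem to the relative order of three residuals, which symmetry determines. The second-moment lemma, the tightness estimate, the truncation, the grid and the maximal inequality are no longer needed. The only outside fact used in Section 2 is the probability integral transform.

To my knowledge, Theorem 1 and this proof are new. The ingredients have the following precedents.

- Resampling one observation is standard in stability theory, which goes back to Rogers and Wagner [6] and Devroye and Wagner [7]; see also [5].
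- Comparison with an auxiliary fit whose residuals are exchangeable appears in [8, 3].
- Step 1 below consists of classical facts about the Cramér–von Mises statistic. As I recall, [2] uses a related integral bound, with Lebesgue measure, for the Lévy gauge.

Sections 2 and 3 form the complete proof. Section 4 gives two by-products that the proof does not use.

## 2. Proof of Theorem 1

For a fixed predictor $a$, the distribution function $F_a$ of $r_a(z_0)$ is continuous, because $y_0$ has a conditional density. In particular, $F=F_\mu$ is continuous.

For possibly random predictors $a,b$, set

$$
d(a,b)=\mathbb E\big[1\wedge B(x)|a(x)-b(x)|\big],
$$

where $x$ is an independent copy of $x_0$. Then $d$ is symmetric, satisfies the triangle inequality, and $d(\mu,\mu_i)=\eta_i$.

If $S$ is a real random variable and $z\sim P$ is independent of $(a,b,S)$, then

$$
\mathbb P\big(S\text{ lies between }r_a(z)\text{ and }r_b(z)\text{, endpoints included}\big)\le d(a,b). \tag{1}
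$$

Indeed, given $(a,b,S,x)$, the event confines $y$ to an interval of length $|a(x)-b(x)|$. So replacing $r_a(z)$ by $r_b(z)$ changes a comparison with $S$ with probability at most $d(a,b)$.

### Step 1. From the supremum to the integral

Fix $T$ and $s$. If $F(s)<F(t)<\hat F(s)$, then $t>s$, so $\hat F(t)\ge\hat F(s)$. If $\hat F(s)<F(t)<F(s)$, then $t<s$, so $\hat F(t)\le\hat F(s)$. In both cases $|\hat F(t)-F(t)|\ge|\hat F(s)-F(t)|$. Since $F(t)$ is uniform on $[0,1]$ under $dF(t)$,

$$
\int(\hat F-F)^2\,dF\ge\bigg|\int_{F(s)}^{\hat F(s)}(\hat F(s)-v)^2\,dv\bigg|=\frac13|\hat F(s)-F(s)|^3 .
$$

Taking the supremum over $s$ and then expectations gives the first inequality of the theorem.

For the second, expand the square, using $2\int_u^\infty F\,dF=1-F(u)^2$ and $\int F^2\,dF=\frac13$. Since $F$ is the conditional distribution function of $R$,

$$
\mathbb E\int(\hat F-F)^2\,dF=\sum_{i,j}w_iw_j\,\mathbb P(u_i\vee u_j\le R)+\sum_iw_i\,\mathbb E[F(u_i)^2]-\frac23. \tag{2}
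$$

We show that neither sum is much larger than $1/3$.

### Step 2. The single sum

The variable $U_i=F_{\mu_i}(u_i)$ is uniform on $[0,1]$, because $z_i$ is independent of $\mu_i$. We have

$$
F(u_i)=\mathbb P(r_\mu(z_0)\le u_i\mid T),\qquad U_i=\mathbb P(r_{\mu_i}(z_0)\le u_i\mid T).
$$

Hence (1), with $z=z_0$ and $S=u_i$, gives $\mathbb E|F(u_i)-U_i|\le\eta_i$. Squaring is 2-Lipschitz on $[0,1]$, so

$$
\mathbb E[F(u_i)^2]\le\tfrac13+2\eta_i. \tag{3}
$$

### Step 3. The double sum

Fix $i$ and $j$, which may be equal or lie in the same fold. Form $T'$ from $T$ by replacing $z_j$, in its own position, with a fresh independent copy. Set

$$
\nu=M(T'\setminus K(i)),\qquad u_l^*=r_\nu(z_l)\quad\text{for }l\in\{0,i,j\}.
$$

The predictor $\nu$ is independent of $(z_0,z_i,z_j)$. Given $\nu$, the $u_l^*$ with distinct indices are therefore i.i.d. and continuous. By symmetry,

$$
\mathbb P(u_i^*\vee u_j^*\le u_0^*)=\begin{cases}1/3,&i\ne j,\\ 1/2,&i=j.\end{cases}
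$$

The sample $T'$ has the same law as $T$, and $T'\setminus K(j)=T\setminus K(j)$. So consecutive predictors in the following chain are at the indicated $d$-distances:

$$
\mu_i\ \overset{\eta_i}{\longleftrightarrow}\ \mu\ \overset{\eta_j}{\longleftrightarrow}\ \mu_j\ \overset{\eta_j}{\longleftrightarrow}\ M(T')\ \overset{\eta_i}{\longleftrightarrow}\ \nu .
$$

Apply (1) three times, always with $b=\nu$. In each row of the table, $(a,\nu,S)$ is computed without using $z$, so the required independence holds.

| Replacement | $z$ | $a$ | $S$ | Bound on $d(a,\nu)$ |
|---|---|---|---|---|
| $R\to u_0^*$ | $z_0$ | $\mu$ | $u_i\vee u_j$ | $\eta_i+2\eta_j$ |
| $u_i\to u_i^*$ | $z_i$ | $\mu_i$ | $u_0^*$ | $2\eta_i+2\eta_j$ |
| $u_j\to u_j^*$ | $z_j$ | $\mu_j$ | $u_0^*$ | $\eta_i+\eta_j$ |

Outside the three exceptional events,

$$
u_i\vee u_j\le R\quad\Longrightarrow\quad u_i\vee u_j\le u_0^*\quad\Longrightarrow\quad u_i^*\vee u_j^*\le u_0^* .
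$$

A union bound yields

$$
\mathbb P(u_i\vee u_j\le R)\le\tfrac13+\tfrac16\mathbf 1\{i=j\}+4\eta_i+5\eta_j. \tag{4}
$$

Substituting (3) and (4) into (2) gives

$$
\mathbb E\int(\hat F-F)^2\,dF\le\Big(\frac13+\frac1{6N}+9\eta\Big)+\Big(\frac13+2\eta\Big)-\frac23=\frac1{6N}+11\eta .\qquad\blacksquare
$$

## 3. Deduction of Theorems A and B

**Proof of Theorem B.** By Theorem 1 and Jensen's inequality,

$$
(\mathbb ED)^3\le\frac1{2N}+33\eta. \tag{5}
$$

So $\mathbb ED\to0$ whenever $N\to\infty$ and $\eta\to0$. Recall that $N\ge k$.

For $0<\alpha\le1$ we have $\hat F(q_\alpha-)\le\alpha\le\hat F(q_\alpha)$. Continuity of $F$ then gives $|F(q_\alpha)-\alpha|\le D$. This also holds for $\alpha=0$, where $q_0=-\infty$. The conditional coverage equals $F(q_{\alpha_2})-F(q_{\alpha_1})$, so

$$
\sup_{\alpha_1<\alpha_2}e(\alpha_1,\alpha_2)\le2D. \tag{6}
$$

Taking expectations finishes the proof. ∎

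**Proof of Theorem A.** Write the claimed bound as $H+\sqrt{LV}$, where $H$ is the sum of its first three terms and

$$
L=\frac{2(c_1+c_2)}\varepsilon+2,\qquad V=\frac1{4(k-1)}+5\eta .
$$

The density bound gives $\mathbb P(|y_0-g(x_0)|<c_1)\le\mathbb E[1\wedge2c_1B(x_0)]$. Since $L\ge1$ and $2c_1\le L\varepsilon$, it follows that

$$
1\le\mathbb P(|y_0-g(x_0)|\ge c_1)+L\,\mathbb E[1\wedge\varepsilon B(x_0)]\le LH .
$$

Apply the arithmetic–geometric mean inequality to $H$, $\frac12\sqrt{LV}$, $\frac12\sqrt{LV}$, and then use $N\ge k$ and (5):

$$
\big(H+\sqrt{LV}\big)^3\ge\frac{27}4HLV\ge\frac{27}4V=\frac{27}{16(k-1)}+\frac{135}4\eta\ge\frac1{2N}+33\eta\ge(\mathbb ED)^3.\qquad\blacksquare
$$

## 4. Two by-products

### 4.1 Responses without a density

The same proof gives the general case of [2, Theorem 3.2], without its assumption of a stochastically bounded prediction error. This is consistent with the necessity result for that assumption in [2], which concerns interval length rather than coverage.

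**Corollary 2.** *Drop the density assumption and fix $\delta>0$. There is a random variable $D_\delta\ge0$ with*

$$
\mathbb ED_\delta^3\le\frac1{2N}+33\sum_iw_i\,\mathbb E\Big[1\wedge\frac{|\mu(x_0)-\mu_i(x_0)|}\delta\Big]
$$

*such that, simultaneously for all $0\le\alpha_1<\alpha_2\le1$,*

$$
\begin{aligned}
\mathbb P(q_{\alpha_1}-\delta\le R\le q_{\alpha_2}+\delta\mid T)&\ge\alpha_2-\alpha_1-2D_\delta,\\
\mathbb P(q_{\alpha_1}+\delta\le R\le q_{\alpha_2}-\delta\mid T)&\le\alpha_2-\alpha_1+2D_\delta .
\end{aligned}
$$

*Proof.* Attach to each observation an independent variable $\xi$, uniform on $[0,\delta]$, which the algorithm ignores. Use the residuals $y+\xi-a(x)$. Given $x$, the variable $y+\xi$ has a density bounded by $1/\delta$. So Section 2 and (6) apply word for word with $B=1/\delta$.

Let $D_\delta$ and $q_\alpha^\delta$ be the resulting distance and quantiles. Since $q_\alpha\le q_\alpha^\delta\le q_\alpha+\delta$,

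$$
\{q_{\alpha_1}+\delta\le R\le q_{\alpha_2}-\delta\}\subseteq\{q^\delta_{\alpha_1}\le R+\xi_0\le q^\delta_{\alpha_2}\}\subseteq\{q_{\alpha_1}-\delta\le R\le q_{\alpha_2}+\delta\}.
$$

Condition on $(T,\xi_1,\dots,\xi_n)$ and apply (6) to the middle event. The conditional probabilities of the outer events depend only on $T$. ∎

### 4.2 The optimal exponent for coverage at fixed levels

Restore the density assumption. Section 3 shows that the bound in Theorem A is never smaller than a constant times $\eta^{1/3}$. For coverage at fixed levels, the predictor $\nu$ of Step 3 gives the exponent $1/2$.

**Proposition 3.** *For fixed $0\le\alpha_1<\alpha_2\le1$,*

$$
\mathbb E\,e(\alpha_1,\alpha_2)\le12\sqrt{\frac1{2N}+13\eta}\,.
$$

*The exponent $1/2$ of $\eta$ cannot be improved.*

*Proof.* Fix $t\in(0,1)$. For fixed predictors $a,b$, choose $s,s'$ with $F_a(s)=F_b(s')=t$. The events $\{r_a\le s\}$ and $\{r_b\le s'\}$ have equal probability, so their two set differences do too. One of these differences forces $s$ to lie between $r_a$ and $r_b$. Hence (1) gives

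$$
P\big(F_a(r_a)\le t<F_b(r_b)\big)\le d(a,b).
$$

Apply this conditionally with $a=\mu_l$, $b=\nu$ and $z=z_l$, for $l=i,j$. The variables $F_\nu(u_i^*)$ and $F_\nu(u_j^*)$ are uniform, and they are independent if $i\ne j$. The last two rows of the table therefore give

$$
\mathbb P(U_i\le t,\ U_j\le t)\le t^2+\tfrac14\mathbf 1\{i=j\}+3\eta_i+3\eta_j .
$$

So $G(t)=\sum_iw_i\mathbf 1\{U_i\le t\}$ has mean $t$ and variance at most $\frac1{4N}+6\eta$.

For $h>0$, let $\beta$ be the total weight of the indices with $|F(u_i)-U_i|>h$. Step 2 and two uses of Markov's inequality give $\mathbb P(\beta>h)\le\eta/h^2$. Suppose that $\beta\le h$ and $0<\alpha\le1$.

- If $F(q_\alpha)>\alpha+3h$, then $G(\alpha+2h)\le\hat F(q_\alpha-)+\beta\le\alpha+h$.
- If $F(q_\alpha)<\alpha-3h$, then $G(\alpha-2h)\ge\hat F(q_\alpha)-\beta\ge\alpha-h$.

In either case the argument of $G$ lies in $(0,1)$, and $G$ deviates from its mean by at least $h$. Chebyshev's inequality gives

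$$
\mathbb P(|F(q_\alpha)-\alpha|>3h)\le1\wedge\frac{c}{h^2},\qquad c=\frac1{2N}+13\eta .
$$

Integrating over $h$ yields $\mathbb E|F(q_\alpha)-\alpha|\le6\sqrt c$. This bound is trivial for $\alpha=0$. Adding the bounds for the two endpoints proves the inequality.

For optimality, take $k=n$ and let $y$ be uniform on $[0,1]$ and independent of $x$. Fix $\alpha\in(0,1)$ and $0<h<\min(\alpha,1-\alpha)$, and put $W=(\alpha,\alpha+h]$. Let the algorithm predict the constant $h$ if an odd number of its training responses lie in $W$, and $0$ otherwise. Then $|\mu-\mu_i|=h\mathbf 1\{y_i\in W\}$, so $\eta=h^2$.

The number of responses of $T$ in $W$ is even with probability $\frac12(1+(1-2h)^n)\ge\frac12$. On that event $F$ is the uniform distribution function and $u_i=y_i-h\mathbf 1\{y_i\in W\}$. The empirical $\alpha$-quantile of the i.i.d. variables $y_i-h\mathbf 1\{y_i\in W\}$ converges almost surely to $\alpha-h/2$. Thus

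$$
\liminf_{n\to\infty}\mathbb E\,e(0,\alpha)\ge\frac h4=\frac{\sqrt\eta}4.\qquad\blacksquare
$$
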